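\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\RR}{\mathsf{RR}}
\newcommand{\algbox}[1]{\begin{center}\fbox{\parbox{0.93\textwidth}{#1}}\end{center}}

\title{Privately Estimating a Gaussian Without a Trusted Curator:\\ Optimal Samples, Bits and Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
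\maketitle

\begin{abstract}
We determine the cost of learning a high-dimensional Gaussian when no party is trusted with the data. Each user holds one sample from $\cN(\mu,\Sigma)$ on $\R^d$, where $\|\mu\|\le R$ and $I\preceq\Sigma\preceq\kappa I$. The goal is total variation error $\alpha$.
\begin{itemize}
\item Under $\eps$-local differential privacy, for every $\eps\le d$, the number of users needed is
\[
\widetilde\Theta\left(\frac{d^4}{\alpha^2\eps^2}+\frac{d^3\log\kappa}{\eps^2}+\frac{d\log R}{\min(\eps,\eps^2)}\right).
\]
A polynomial-time protocol attains this bound, and no amount of interaction improves it. With $b$ in place of $\eps$, the same formula holds when each user may send $b$ bits. This answers a question of Alabi, Kothari, Tankala, Venkat and Zhang.
\item Interaction is necessary, and we find the exact exponent in its trade-off with sample size. For fixed $r$ and fixed $d\ge 6r+1$, the best $r$-round protocol for a centered Gaussian uses $\widetilde\Theta(\kappa^{2/r})$ users.
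\item Approximate privacy removes all dependence on $\kappa$ when there is a curator. We show that it does not do so even for pan-private algorithms, which need $\Omega(\log\kappa/\log\log\kappa)$ samples.
\end{itemize}
The main new tool is an erasure argument. It compares the data with a copy from which one random direction has been deleted, and so handles all scales of the covariance at once.
\end{abstract}

\section{Introduction}

Private estimation of a Gaussian is well understood when a trusted curator sees all the data. In this \emph{central} model, a $d$-dimensional Gaussian can be learned in polynomial time from about $d^2$ samples, as many as one needs without privacy \cite{KLSU19,AL22,AKT23,HKMN23}. The role of the condition number $\kappa$ is also settled. Alabi, Kothari, Tankala, Venkat and Zhang \cite{AKT23} showed that it costs $\widetilde\Theta(d^2\log(\kappa)/\eps)$ samples under pure differential privacy (DP). Under approximate DP it costs nothing.

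The \emph{local} model \cite{War65,KLN11} dispenses with the curator: users randomize their own messages. The first open question in \cite{AKT23} asks for the sample and communication complexity of learning a Gaussian in such models. Good answers are known in one dimension \cite{GRS19,JKMW19,AAS26} and for known covariance \cite{DJW18,DR19}. We are not aware of a tight bound for the general problem.

The difficulty is that an ill-conditioned Gaussian must be learned at many scales. The standard remedy is recursive preconditioning \cite{KLSU19,AKT23}, which improves the condition number in $\log\kappa$ successive stages. Must a local protocol pay for every stage separately? Must it run the stages one after another? The usual lower bound methods for the local model look at a single scale, and answer neither question.

\paragraph{This Work}
The answer to both questions is yes. Each halving of the condition number costs $d^3/\eps^2$ users up to logarithmic factors, even though it reveals only $d^2$ bits about $\Sigma$. No protocol can share this cost between scales. Moreover, when the number of rounds is limited, recursive preconditioning achieves the best possible power of $\kappa$ in high dimension.

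\subsection{Our Results}

Let $\cG(d,R,\kappa)$ be the set of Gaussians $\cN(\mu,\Sigma)$ on $\R^d$ with $\|\mu\|\le R$ and $I\preceq\Sigma\preceq\kappa I$. An algorithm \emph{learns} this class to accuracy $\alpha$ if, given independent samples from any member $P$, it outputs a distribution within total variation distance $\alpha$ of $P$ with probability at least $0.99$.

\begin{definition}[Local protocols]
Each of $n$ users holds one sample and private coins. A protocol runs for a finite number of rounds. In each round, the public coins and the transcript so far determine who speaks. Each speaker sends a message from a countable set, computed from their sample, their coins, the public coins and the earlier rounds. The output is a function of the transcript and the public coins. The protocol is \emph{$\eps$-LDP} if, for all values of the public coins, changing one sample changes the probability of any transcript by a factor of at most $e^\eps$. It is \emph{sequential} if every user speaks at most once.
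\end{definition}

Our protocols are sequential. Our lower bounds allow users to speak any number of times, which can be exponentially more powerful for other problems \cite{JMR20}. Table~\ref{tab} compares the results with the central model.

\begin{table}[t]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
Reference & Sample Complexity & Model\\ \midrule
\cite{AKT23} & $\frac{d^2}{\alpha^2\eps}+\frac{d^2\log\kappa}{\eps}$ & central, $\eps\le1$\\[4pt]
\cite{HKMN23} & $\frac{d^2}{\alpha^2}+\frac{d^2}{\alpha\eps}+\frac{d^2\log\kappa}{\eps}$ & central, $\eps\le 1$\\[4pt] \midrule
Theorem \ref{thm:main} (tight) & $\frac{d^4}{\alpha^2\eps^2}+\frac{d^3\log\kappa}{\eps^2}$ & local, $\eps\le d$\\[4pt]
Corollary \ref{cor:bits} (tight) & $\frac{d^4}{\alpha^2b^2}+\frac{d^3\log\kappa}{b^2}$ & $b\le d$ bits per user\\[4pt]
Theorem \ref{thm:rounds} (tight) & $\kappa^{2/r}/\eps^2$ & local, $r$ rounds; $\alpha,r$ and $d>6r$ fixed\\ \bottomrule
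\end{tabular}
\caption{Learning a centered Gaussian under pure DP or limited communication, up to logarithmic factors.}
\label{tab}
\end{table}

\begin{theorem}[Sample complexity; see Theorems \ref{thm:upper} and \ref{thm:lower}]\label{thm:main}
Let $d\ge6$, $\alpha\le1/400$, $R\ge2$, $\kappa\ge10^9$ and $0<\eps\le d$. The least number of users with which an $\eps$-LDP protocol can learn $\cG(d,R,\kappa)$ to accuracy $\alpha$ is
\[
\widetilde\Theta\left(\frac{d^4}{\alpha^2\eps^2}+\frac{d^3\log\kappa}{\eps^2}+\frac{d\log R}{\min(\eps,\eps^2)}\right).
\]
The hidden factors are polynomial in $\log d$, $\log(1/\alpha)$, $\log\log\kappa$ and $\log\log R$. The upper bound is attained in polynomial time. For $\eps\le d/\log^2d$, the lower bound hides only an absolute constant.
\end{theorem}

Thus giving up the curator multiplies the statistical cost $d^2/\alpha^2$ by $(d/\eps)^2$, and the conditioning cost $d^2\log(\kappa)/\eps$ by $d/\eps$. Both penalties vanish at $\eps=d$. The middle term is the main new lower bound; a packing argument gives it only with $d^2$ in place of $d^3$.

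\paragraph{Communication}
In a \emph{$b$-bit protocol}, users take turns writing bits on a public board, in an order determined by the board. Each writes at most $b$ bits in total, and privacy is not required.

\begin{corollary}[Communication complexity]\label{cor:bits}
Let $d,\alpha,R,\kappa$ be as above and let $2\le b\le d$. The least number of users with which a $b$-bit protocol can learn $\cG(d,R,\kappa)$ to accuracy $\alpha$ is
\[
\widetilde\Theta\left(\frac{d^4}{\alpha^2b^2}+\frac{d^3\log\kappa}{b^2}+\frac{d\log R}{b}\right).
\]
\end{corollary}

\paragraph{Rounds}
In one dimension, a single round suffices with a number of users polylogarithmic in the range of the parameters \cite{JKMW19,AAS26}. This already fails in constant dimension.

\begin{theorem}[Round complexity]\label{thm:rounds}
Let $d\ge6$, $\eps\le1$, $\alpha\le1/8$ and $\kappa\ge4$. Let $n_r$ be the least number of users with which an $r$-round $\eps$-LDP protocol can learn $\cG(d,0,\kappa)$ to accuracy $\alpha$. Then:
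\begin{enumerate}
\item[(a)] $n_r\le\widetilde O\big(rd^4\kappa^{2/r}/(\alpha^2\eps^2)\big)$, hiding logarithms of $d$, $r$, $1/\alpha$ and $\kappa^{1/r}$;
\item[(b)] $n_r\ge\Omega\big(\kappa^{2/r}/(r^7\eps^2)\big)$ if $d\ge6r+1$;
\item[(c)] $n_r\ge\Omega\big(\kappa^{1/r}/(r\eps^2)\big)$ for all $d$ and $r$.
\end{enumerate}
\end{theorem}

So the exponent $2/r$ is exact, and every additional round gives a polynomial saving. By (a) and (c), for constant $\alpha$ and $\eps$, learning with $\mathrm{poly}(d,\log\kappa)$ users takes $\Theta(1+\log\kappa/\log(d\log\kappa))$ rounds.

\paragraph{Approximate Privacy}
Pan-privacy \cite{DNP10} is intermediate between the two models. A pan-private algorithm reads the samples one at a time, and its memory state must be differentially private at any single moment. Sequential $(\eps,\delta)$-locally private protocols are a special case.

\begin{theorem}[Pan-private lower bound]\label{thm:pan}
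Let $d\ge6$, $\eps\le1$, $\kappa\ge 20$ and $\delta\le1/(10n)$. An $(\eps,\delta)$-pan-private algorithm that learns $\cG(d,0,\kappa)$ to accuracy $1/8$ needs $n=\Omega(\log\kappa/\log\log\kappa)$ samples.
\end{theorem}

Hence the $\kappa$-free guarantees of \cite{AL22,AKT23} have no analogue in this model. For constant $d$ and $\eps$, our local protocol matches the bound up to powers of $\log\log\kappa$.

\subsection{Additional Related Work}

\paragraph{Local Estimation}
Lower bounds under interaction have been proved by strong data processing \cite{DJW18,DR19}, Assouad's method \cite{ACST23} and Fisher information \cite{BCO20}. Our proof of the $d^4/(\alpha^2\eps^2)$ term applies the method of Barnes, Chen and \"Ozg\"ur \cite{BCO20}, who observed that sub-exponential scores allow a quadratic gain in $\eps$. Rahmani, Yassaee and Aref \cite{RYA25} study covariance estimation in absolute norms when the coordinates, rather than the samples, are distributed. Our protocol combines known ingredients: randomized response and the preconditioning of \cite{KLSU19,BDKU20,AKT23}.

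\paragraph{Interaction}
The power of one round is studied in \cite{KLN11,STU17,DF19,DF20}. Joseph, Mao and Roth \cite{JMR20} separate $r$ from $r+1$ rounds for sequential protocols, using pointer chasing. Theorem \ref{thm:rounds} gives such a hierarchy for a basic estimation task. The hybrid argument behind Theorem \ref{thm:pan} follows Cheu and Ullman \cite{CU21}.

\paragraph{Precision and Random Equators}
For regression with bounded memory, Sharan, Sidford and Valiant \cite{SSV19} proved that the sample size must grow with the precision $1/\sigma$. The recent preprint \cite{OAI26} obtains $\Omega(d\log(1/\sigma))$ in that model. For locally private regression, Proposition \ref{prop:reg} gives $\Omega(d^2\log(1/\sigma)/\eps^2)$. Its geometric input is a theorem of Klartag and Regev \cite{KR11}, who used it together with the rectangle structure of protocols to separate quantum from classical communication.

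\subsection{Organization}
Section \ref{sec:tech} explains the ideas and Section \ref{sec:prelim} collects tools. Section \ref{sec:upper} gives the protocols. Section \ref{sec:lower} proves the sample and communication lower bounds. Section \ref{sec:rounds} treats rounds and pan-privacy.

\section{Techniques}\label{sec:tech}

\subsection{Sample Complexity}

The hard instances are regressions. A sample is $(x,Bx+\sigma z)$, where $x\in\R^m$ and $z\in\R^p$ are standard Gaussians, $m\approx p\approx d/2$ and $\sigma\approx\kappa^{-1/2}$. Learning this Gaussian means learning $B$ to precision $\sigma$.

One would like to show that each of the $\log(1/\sigma)$ scales of $B$ costs $d^3/\eps^2$ users, and then add up. But a protocol need not treat the scales in order. It can refine a few combinations of rows far ahead of the others. The posterior of $B$ can then be very anisotropic, and a single message can carry much more than its average share of information.

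\paragraph{Erasing a Direction}
We avoid tracking the posterior. Pick a random unit vector $v$, and consider \emph{erased} data in which $x$ is confined to $v^\perp$. Three facts combine.
\begin{enumerate}
\item Erased data say nothing about $Bv$. On real data, the protocol finds $Bv$ to precision $\sigma$. So the two transcripts are at KL divergence at least about $p\log(1/\sigma)$.
\item On real data, the transcript is independent of $v$. However cleverly the protocol adapts to $B$, it cannot adapt to $v$.
\item The mean of a fixed bounded function over a random equator of the sphere in $\R^m$ is typically within $O(1/m)$ of its overall mean. So each user adds only $O(\eps^2/m^2)$ to the divergence.
\end{enumerate}
Together these give $n\gtrsim m^2p\log(1/\sigma)/\eps^2$. The direction of the divergence matters: its expectation is taken over the real transcript, where the second fact applies.

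\subsection{Rounds}

Let a sample be $(x,Gx+sX')$, where $G$ is a random matrix, $s$ is small, and $X'$ is a sample from a smaller instance. A server that knows $G$ can ask users about $X'$. We show that a query chosen before $G$ is known changes by only $O(s^2)$ when $X'$ is replaced by zero. The reason is that averaging over $x\in\R^6$ makes any bounded query twice differentiable in $G$, in the mean-square sense. With fewer than about $s^{-4}$ users, the first round therefore learns at most $G$. Nesting $r$ levels gives $\kappa\approx s^{-2r}$, and hence the bound $s^{-4}\approx\kappa^{2/r}$.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation}
We write $\|\cdot\|$ for the Euclidean and spectral norms, and $Pf=\E_{X\sim P}f(X)$. Logarithms are natural. The letters $c,C$ denote positive absolute constants that may change from line to line. We write $\Pi(P)$ for the law of the transcript when all samples are drawn from $P$. Every lower bound is proved against a prior, so in these proofs we fix the public coins to their most favorable value.

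\subsection{Local Protocols}

Call a function $f$ \emph{$\eps$-flat} if it is positive and $\sup f\le e^\eps\inf f$.

\begin{fact}[Product form]\label{fact:product}
Let $\tau$ be a possible transcript of an $\eps$-LDP protocol, or the first few rounds of one. Then $\Pr[\tau\mid x_1,\dots,x_n]=\prod_if_i^\tau(x_i)$ for $\eps$-flat functions $f_i^\tau$.
\end{fact}
\begin{proof}
Let $f_i^\tau(x)$ be the probability that user $i$, holding $x$ and fed the other messages in $\tau$, sends the messages that $\tau$ attributes to them. The product formula holds because private coins are independent. For flatness, take a dataset on which $\tau$ is possible and vary its $i$-th entry.
\end{proof}

It follows that for all distributions $P$ and $Q$,
\begin{equation}\label{eq:kl}
\KL\big(\Pi(P)\,\|\,\Pi(Q)\big)=\E_{\tau\sim\Pi(P)}\sum_{i=1}^n\log\frac{Pf_i^\tau}{Qf_i^\tau}.
\end{equation}
Put $\psi(y)=y-1-\log y$. We use that $\psi(y)\le e^\eps\eps^2/2$ when $|\log y|\le\eps$. The next bound is standard (see \cite{DJW18,DR19}).

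\begin{lemma}\label{lem:basic}
For every $\eps$-LDP protocol, $\KL(\Pi(P)\,\|\,\Pi(Q))\le2n\min(\eps,\eps^2)$.
\end{lemma}
\begin{proof}
Let $y=Qf_i^\tau/Pf_i^\tau$, so $|\log y|\le\eps$. Its mean under $\Pi(P)$ is $1$, because it is the total probability of all transcripts when user $i$ alone samples from $Q$. So the $i$-th term of \eqref{eq:kl} is at most $\eps$, and it also equals $\E\psi(y)$, which is at most $2\eps^2$ for $\eps\le1$.
\end{proof}

\subsection{Basic Tools from Probability Theory}

For probability measures $\mathbb P,\mathbb Q$ and an event $E$, data processing gives
\begin{equation}\label{eq:fano}
\mathbb P(E)\log\frac1{\mathbb Q(E)}\le\KL(\mathbb P\,\|\,\mathbb Q)+\log2 .
\end{equation}

\begin{fact}[Matrix Bernstein \cite{Tro12}]\label{fact:bern}
Let $Y_i$ be independent $k\times k$ matrices with $\|Y_i\|\le L$. Suppose $\sum_i\E Y_iY_i^\top$ and $\sum_i\E Y_i^\top Y_i$ have norm at most $V$. Then, with probability at least $1-\beta$,
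$\|\sum_i(Y_i-\E Y_i)\|\le C\big(\sqrt{V\log(2k/\beta)}+L\log(2k/\beta)\big)$.
\end{fact}

\begin{fact}[Van Trees inequality \cite{GL95}]\label{fact:vt}
Let $\theta\in[-h,h]^D$ have independent coordinates with density $h^{-1}\cos^2(\pi t/2h)$. Suppose an observation has a smooth likelihood whose Fisher information matrix has trace at most $J$ for all $\theta$. Then every estimator satisfies $\E\|\widehat\theta-\theta\|^2\ge D^2/(J+D\pi^2/h^2)$.
\end{fact}

For a function $f$ on the unit sphere $S^{m-1}$ and a unit vector $v$, let $\bar f$ be the mean of $f$, and let $f_v$ be its mean over the equator $S^{m-1}\cap v^\perp$. For uniform $v$ we have $\E f_v=\bar f$.

\begin{theorem}[{Klartag and Regev \cite[Theorem 5.2]{KR11}}]\label{thm:kr}
There are constants $c_0,C_0>0$ with the following property. Let $f,g\ge0$ be bounded measurable functions on $S^{m-1}$ with $\bar f=\bar g=1$, and let $s=\log(2\|f\|_\infty)\log(2\|g\|_\infty)$. If $s\le c_0m$, then $|\E_v[f_v\,g(v)]-1|\le C_0s/m$.
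\end{theorem}

\subsection{Gaussians}

\begin{fact}[{\cite[Lemma 2.9]{KLSU19}, \cite[Theorem 1.1]{DMR18}}]\label{fact:tv}
Let $\Sigma,\Sigma'$ be positive definite and $\Delta=\|\Sigma^{-1/2}\Sigma'\Sigma^{-1/2}-I\|_F$. Then
\[
\TV(\cN(\mu,\Sigma),\cN(\mu',\Sigma'))\le C\big(\Delta+\|\Sigma^{-1/2}(\mu-\mu')\|\big),\qquad
\TV(\cN(0,\Sigma),\cN(0,\Sigma'))\ge\tfrac1{100}\min(1,\Delta).
\]
\end{fact}

For $B\in\R^{p\times m}$ and $\sigma>0$, let $P_{B,\sigma}$ be the law of $(x,Bx+\sigma z)$, where $x\sim\cN(0,I_m)$ and $z\sim\cN(0,I_p)$ are independent.

\begin{lemma}[From densities to regression]\label{lem:reduce}
If $\|B\|\le10$ and $\sigma\le1$, the covariance of $P_{B,\sigma}$ has eigenvalues in $[\sigma^2/121,121]$. If also $\sigma\ge121/\sqrt\kappa$ is known, then a learner for $\cG(m+p,0,\kappa)$ with accuracy $\alpha\le1/400$ yields an estimate with $\|\widehat B-B\|_F\le200\alpha\sigma$ whenever it succeeds.
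\end{lemma}
\begin{proof}
The covariance is $L_BL_B^\top$ for $L_B=\left(\begin{smallmatrix}I&0\\B&\sigma I\end{smallmatrix}\right)$. We have $\|L_B\|\le11$ and $\|L_B^{-1}\|\le11/\sigma$, which proves the first claim. After multiplication by $11/\sigma$, the samples come from the class.

The matrix $L_B^{-1}L_{B'}L_{B'}^\top L_B^{-\top}-I$ has $(B'-B)/\sigma$ as an off-diagonal block. By Fact \ref{fact:tv}, $\TV(P_{B,\sigma},P_{B',\sigma})\ge\frac1{100}\min(1,\|B-B'\|_F/\sigma)$. Choose any $\widehat B$ for which $P_{\widehat B,\sigma}$ is within $\alpha$ of the rescaled output, if there is one. On success, $\TV(P_{B,\sigma},P_{\widehat B,\sigma})\le2\alpha<1/100$.
\end{proof}

\section{Locally Private Gaussian Estimation}\label{sec:upper}

\paragraph{High-level overview}
We first estimate a bounded second moment matrix in spectral norm. Repeating this step preconditions the data. A coarse search locates the mean, which is then learned together with the covariance. Running times count arithmetic operations, including square roots.

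Fix $\eps\le d$, and put $\ell=\max(1,\lfloor\eps/2\rfloor)$ and $q=\min(\eps,1)/5$. Each user sends one message, produced by the following randomizer $\RR$ on an alphabet of size $4^\ell$: with probability $q$ report the input, and otherwise report a uniformly random symbol. Its likelihood ratios are at most
\[
1+4^\ell q/(1-q)\le1+4^{\ell-1}\min(\eps,1)\le e^\eps .
\]
So all protocols in this section are $\eps$-LDP, and use $2\ell\le\max(2,\eps)$ bits per user. Note that $q\ell\ge\eps/20$ and $q^2\ell\ge c\min(\eps,\eps^2)$.

\subsection{Weak Estimation in Spectral Norm}

Suppose the users hold copies of a Gaussian vector $w\in\R^k$, possibly degenerate, with $k\in\{d,d+1\}$ and $W=\E ww^\top\preceq I$. Pad $w$ with zeros so that $\ell$ divides $k$. This at most doubles $k$.

\algbox{\textbf{Algorithm 1: Second moment estimation}, with accuracy $\gamma$ and failure probability $\beta$.
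\begin{enumerate}
\item Set $T=C\sqrt{\log(k/\gamma)}$ and $N=\lceil CT^4k\log(2k/\beta)/(q\gamma)^2\rceil$. Split the coordinates into blocks of size $\ell$. Assign $N$ users to each ordered pair $(J,K)$ of blocks.
\item Each user clips every coordinate of $w$ to $[-T,T]$, obtaining $\bar w$. They draw independent signs $s\in\{\pm1\}^J$ and $s'\in\{\pm1\}^K$ with means $\bar w_J/T$ and $\bar w_K/T$, and send $(t,t')=\RR(s,s')$.
\item Form the matrix whose $(J,K)$ block is $\frac{T^2}{qN}\sum tt'^\top$, summed over the users assigned to $(J,K)$. \textbf{Output} its symmetric part $\widehat W$.
\end{enumerate}}

\begin{lemma}\label{lem:weak}
For $\gamma\le1/4$, Algorithm 1 uses one round and $O\big(d^3\log^2(d/\gamma)\log(d/\beta)/(\eps\gamma)^2\big)$ users. With probability at least $1-\beta$, it satisfies $\|\widehat W-W\|\le\gamma$.
\end{lemma}
\begin{proof}
The number of users is $N(k/\ell)^2$, and $q\ell\ge\eps/20$.

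Each $w_a$ is Gaussian with $\E w_a^2\le1$. By the choice of $T$, we have $\E(w_a-\bar w_a)^2\le(\gamma/4k)^2$. By Cauchy--Schwarz, the entries of $\bar W=\E\bar w\bar w^\top$ are within $\gamma/2k$ of those of $W$. Hence $\|\bar W-W\|\le\gamma/2$ and $\bar W\preceq2I$.

For each user, let $Y$ be the $k\times k$ matrix with $tt'^\top$ in block $(J,K)$ and zeros elsewhere. Then $\|Y\|=\ell$ and $\E\,tt'^\top=q\bar W_{JK}/T^2$, so $\E\widehat W=\bar W$. The matrix $\E\,tt^\top$ has unit diagonal and agrees with $q\bar W_{JJ}/T^2$ off the diagonal, so it is at most $3I$. Therefore $\E YY^\top$ is supported on block $(J,J)$, where it is at most $3\ell I$. Summing over all users gives $\sum\E YY^\top\preceq3NkI$, and likewise for $Y^\top Y$. By Fact \ref{fact:bern},
\[
\|\widehat W-\bar W\|\le\frac{CT^2}{qN}\Big(\sqrt{Nk\log(2k/\beta)}+\ell\log(2k/\beta)\Big)\le\gamma/2 .\qedhere
\]
\end{proof}

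\subsection{Recursive Preconditioning}

Let $X$ be Gaussian with $M=\E XX^\top\succ0$. Suppose the server knows $U=AA^\top\succeq M$. A \emph{$\gamma$-step} runs Algorithm 1 on $w=A^{-1}X$ with fresh users, and replaces $U$ by $U'=A(\widehat W+\gamma I)A^\top$. If $U'$ is not positive definite, the protocol aborts.

\begin{lemma}\label{lem:recursive}
Let $M\preceq U_0\preceq\Lambda M$ and $\gamma\le1/4$. A successful $\gamma$-step gives $M\preceq U'\preceq M+2\gamma U$. After $t$ successful $\gamma$-steps,
\[
M\preceq U_t\preceq\big(1+4\gamma+(2\gamma)^t\Lambda\big)M .
\]
\end{lemma}
\begin{proof}
On success, $W\preceq\widehat W+\gamma I\preceq W+2\gamma I$. Conjugating by $A$ gives the first claim. Iterating it gives $U_t\preceq\sum_{j<t}(2\gamma)^jM+(2\gamma)^tU_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rounds}(a)]
Start from $U_0=\kappa I$. Take $r$ steps with $\gamma=c\alpha\kappa^{-1/r}/\sqrt d$ and $\beta=1/(100r)$. Then $\Sigma\preceq U_r\preceq(1+6c\alpha/\sqrt d)\Sigma$. By Fact \ref{fact:tv}, $\cN(0,U_r)$ is accurate for small enough $c$. Lemma \ref{lem:weak} gives the number of users.
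\end{proof}

\subsection{Locating the Mean}

\begin{lemma}\label{lem:mean}
Using $O\big(d\log R\cdot\log(d\log R)/\min(\eps,\eps^2)\big)$ users, the server can find a point within $5\cdot4^\ell\sqrt{d\kappa}$ of $\mu$ with probability at least $0.999$.
\end{lemma}
\begin{proof}
For each coordinate $a$, maintain an interval containing $\mu_a$, initially $[-R,R]$. While its length is at least $10\cdot4^\ell\sqrt\kappa$, split it into $4^\ell$ equal cells. Ask $O(q^{-2}\log(d\log R))$ fresh users to report, through $\RR$, the cell nearest to their $a$-th coordinate. Keep the most frequently reported cell and its neighbors.

Each cell is at least ten standard deviations wide. So with probability at least $0.99$, a user's nearest cell is the cell of $\mu_a$ or one of its neighbors. One of these three cells has probability at least $0.33$, and every other cell has probability at most $0.01$. After $\RR$, these probabilities differ by at least $0.32q$. By the Dvoretzky--Kiefer--Wolfowitz inequality, all empirical frequencies are within $q/10$ of their means, except with probability $c/(d\log R)$. Then the winner is one of the three cells, and $\mu_a$ is retained.

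The length shrinks by a factor of at least $4^\ell/3\ge(4/3)^\ell$, so each coordinate takes $O(\log(R)/\ell)$ iterations. Output the midpoints of the final intervals.
\end{proof}

\subsection{Putting it Together}

\begin{theorem}[Upper bound]\label{thm:upper}
For $\eps\le d$, a polynomial-time sequential $\eps$-LDP protocol learns $\cG(d,R,\kappa)$ to accuracy $\alpha$ with the number of users stated in Theorem \ref{thm:main}. Each user sends at most $\max(2,\eps)$ bits.
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:mean} and translate, so that $\|\mu\|\le\rho:=5\cdot4^\ell\sqrt{d\kappa}$. The vector $(X,1)$ has second moment matrix
\[
M=LL^\top,\qquad L=\begin{pmatrix}\Sigma^{1/2}&\mu\\0&1\end{pmatrix}.
\]
Both $L$ and $L^{-1}$ have norm at most $\lambda=2+\sqrt\kappa+\rho$. So $U_0=\lambda^2I$ satisfies $M\preceq U_0\preceq\lambda^4M$.

Take $t=\lceil\log_2\lambda^4\rceil=O(\log\kappa+d)$ steps with $\gamma=1/4$ and $\beta=1/(1000t)$. This gives $U_t\preceq3M$ and uses $\widetilde O((d^3\log\kappa+d^4)/\eps^2)$ users. Then take one step with $\gamma=c\alpha/\sqrt d$ and $\beta=1/1000$, which uses $\widetilde O(d^4/(\alpha\eps)^2)$ users. The result is $U=LM'L^\top$ with $I\preceq M'\preceq(1+6\gamma)I$.

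Write $U$ and $M'$ in blocks of sizes $d$ and $1$. Output $\widehat\mu=U_{12}/U_{22}$ and $\widehat\Sigma=U_{11}-U_{12}U_{21}/U_{22}$. Multiplying out,
\[
\Sigma^{-1/2}(\widehat\mu-\mu)=M'_{12}/M'_{22},\qquad\Sigma^{-1/2}\widehat\Sigma\Sigma^{-1/2}=M'_{11}-M'_{12}M'_{21}/M'_{22}.
\]
The first has norm at most $6\gamma$, and the second lies between $I$ and $(1+6\gamma)I$. By Fact \ref{fact:tv}, the error is at most $C\gamma\sqrt d\le\alpha$.
\end{proof}

\section{Sample Complexity Lower Bound}\label{sec:lower}

\paragraph{High-level overview}
We prove the three terms separately, starting with the erasure argument for the condition number. To derive Corollary \ref{cor:bits}, we allow every $\eps>0$ and a slightly smaller success probability.

\begin{theorem}[Lower bound]\label{thm:lower}
Let $d\ge6$, $\alpha\le1/400$, $R\ge2$, $\kappa\ge10^9$ and $\eps>0$. Suppose an $\eps$-LDP protocol learns $\cG(d,R,\kappa)$ to accuracy $\alpha$ with probability at least $0.98$. Then
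\[
n\ge c\left(\frac{d^4}{\alpha^2\eps^2}+\frac{d^3\log\kappa}{\omega\,\eps^2}+\frac{d\log R}{\min(\eps,\eps^2)}\right),
\]
where $\omega=1$ if $\eps\le d/\log^2d$, and $\omega=\log^2d$ otherwise.
\end{theorem}

\subsection{Condition Number Lower Bound}

\begin{lemma}[Flat functions on a random equator]\label{lem:equator}
Let $m\ge3$ and $\eps\le2m/\log^2m$. If $h$ is $\eps$-flat on $S^{m-1}$ and $v$ is a uniform unit vector, then
\[
\E_v\log(\bar h/h_v)\le C\eps^2/m^2 .
\]
\end{lemma}
\begin{proof}
Normalize so that $\bar h=1$. Then $\E h_v=1$ and $|\log h_v|\le\eps$, so the left side equals $\E\psi(h_v)$. If $m$ is bounded then so is $\eps$, and the bound $\psi(h_v)\le e^\eps\eps^2/2$ suffices. So assume that $m$ is large.

Consider any $f$ with $0\le f\le e^\lambda$ and $\bar f=1$, where $1\le\lambda\le2m/\log^2m$. Let
\[
c_1=\min\big(c_0/2,\,1/(4C_0)\big),\qquad a_0=2e^{-c_1m/\lambda}.
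\]
For large $m$ we have $a_0\le m^{-2}$. If $A\subseteq S^{m-1}$ has measure $a\ge a_0$, then Theorem \ref{thm:kr} applies with $g=\mathbf 1_A/a$ and gives
\begin{equation}\label{eq:set}
\big|\E[f_v\mid v\in A]-1\big|\le2C_0\lambda\log(2/a)/m\le1/2 .
\end{equation}
Apply this to the sets $\{f_v\ge1+t\}$ and $\{f_v\le1-t\}$. Each either has measure below $a_0$ or obeys \eqref{eq:set}, so
\[
\Pr[|f_v-1|\ge t]\le2\max\big(a_0,\,2e^{-mt/(2C_0\lambda)}\big).
\]
Let $F=\{v:|f_v-1|\ge1/2\}$. We obtain
\begin{equation}\label{eq:three}
\Pr[F]\le2a_0,\qquad\E[f_v\mathbf 1_F]\le3a_0,\qquad\E[(f_v-1)^2\mathbf 1_{F^c}]\le C\lambda^2/m^2 .
\end{equation}
The first bound is the tail bound at $t=1/2$. The second is \eqref{eq:set} for a superset of $F$ of measure exactly $2a_0$. The third follows by integrating the tail bound over $t\le1/2$.

If $\eps\ge1$, take $f=h$ and $\lambda=\eps$. Off $F$ we have $\psi(h_v)\le(h_v-1)^2$, and on $F$ we have $\psi(h_v)\le h_v+\eps$. So \eqref{eq:three} gives $\E\psi(h_v)\le C\eps^2/m^2+(3+2\eps)a_0$, as required.

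If $\eps<1$, take $f=1+(h-1)/(e^\eps-1)$, which has values in $[0,2]$, and $\lambda=1$. Then \eqref{eq:three} gives $\E(f_v-1)^2\le C/m^2$. Finally, $\psi(h_v)\le C(h_v-1)^2\le C\eps^2(f_v-1)^2$.
\end{proof}

Write a standard Gaussian vector in $\R^m$ as $x=\rho\theta$, with $\rho=\|x\|$ and $\theta$ an independent uniform unit vector. For a unit vector $v$, define the \emph{erased distribution} $Q_{B,\sigma,v}$ as the law of $(\rho\theta,\rho B\theta+\sigma z)$ when $\theta$ is instead uniform on $S^{m-1}\cap v^\perp$. It depends on $B$ only through $B(I-vv^\top)$. It is not Gaussian, which is harmless because privacy holds on all inputs.

\begin{proposition}[Erasure inequality]\label{prop:erase}
Let $m\ge3$ and $\eps\le2m/\log^2m$. For every $\eps$-LDP protocol, every $B$ and every $\sigma$,
\[
\E_v\,\KL\big(\Pi(P_{B,\sigma})\,\|\,\Pi(Q_{B,\sigma,v})\big)\le Cn\eps^2/m^2 .
\]
\end{proposition}
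\begin{proof}
For each $i$ and $\tau$, the function $h^{i,\tau}(\theta)=\E_{\rho,z}f_i^\tau(\rho\theta,\rho B\theta+\sigma z)$ is $\eps$-flat. Its mean is $P_{B,\sigma}f_i^\tau$, and its mean over the equator of $v$ is $Q_{B,\sigma,v}f_i^\tau$. The law of $\tau$ in \eqref{eq:kl} does not involve $v$. Hence the left side equals
\[
\E_{\tau\sim\Pi(P_{B,\sigma})}\sum_{i=1}^n\E_v\log\big(\bar h^{i,\tau}/h^{i,\tau}_v\big),
\]
and Lemma \ref{lem:equator} bounds each term.
\end{proof}

\begin{proposition}[Regression to high precision]\label{prop:reg}
Let $m\ge3$, $p\ge1$ and $\sigma\le1/100$. Let $B\in\R^{p\times m}$ have independent $\cN(0,1/m)$ entries. Suppose an $\eps$-LDP protocol, run on $P_{B,\sigma}$, achieves $\|\widehat B-B\|_F\le\sigma$ with probability at least $0.9$. Then $n\ge c\,mp\log(1/\sigma)/\eps$. If $\eps\le2m/\log^2m$, then
\[
n\ge c\,m^2p\log(1/\sigma)/\eps^2 .
\]
\end{proposition}
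\begin{proof}
We begin with the second bound. Draw a uniform unit vector $v$ independently of $B$. Let $\mathbb P$ be the law of $(B,v,\tau)$ when $\tau\sim\Pi(P_{B,\sigma})$, and let $\mathbb Q$ be its law when $\tau\sim\Pi(Q_{B,\sigma,v})$. Proposition \ref{prop:erase} gives $\KL(\mathbb P\,\|\,\mathbb Q)\le Cn\eps^2/m^2$. Consider the event
\[
E=\big\{\|(\widehat B-B)v\|\le4\sigma/\sqrt m\big\}.
\]

Under $\mathbb P$, the vector $v$ is independent of $(B,\widehat B)$, and $\E_v\|(\widehat B-B)v\|^2=\|\widehat B-B\|_F^2/m$. By Markov's inequality, $\mathbb P(E)\ge0.9\cdot\frac{15}{16}>0.8$.

The vector $\sqrt m\,Bv$ is standard Gaussian and independent of $(v,B(I-vv^\top))$. Under $\mathbb Q$, it is therefore independent of $(v,\widehat B)$. A ball of radius $4\sigma$ in $\R^p$ has standard Gaussian measure at most $(8\sigma/\sqrt{2\pi})^p$, so $\mathbb Q(E)\le(4\sigma)^p$. Now \eqref{eq:fano} gives
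\[
0.8\,p\log\frac1{4\sigma}\le\frac{Cn\eps^2}{m^2}+\log2 ,
\]
and the bound follows because $\sigma\le1/100$.

For the first bound, let $\mathbb Q$ instead draw $\tau\sim\Pi(P_{0,\sigma})$ independently of $B$, and let $E=\{\|\widehat B-B\|_F\le\sigma\}$. A ball of radius $\sigma\sqrt m$ in $\R^{mp}$ has standard Gaussian measure at most $(e\sigma^2/p)^{mp/2}\le(2\sigma)^{mp}$. Apply \eqref{eq:fano} and Lemma \ref{lem:basic}.
\end{proof}

\subsection{Accuracy Lower Bound}

Here $\sigma=1$, and we write $P_B=P_{B,1}$.

\begin{lemma}\label{lem:fisher}
The Fisher information matrix of $\Pi(P_B)$ with respect to $B$ has trace at most $9n\eps^2$.
\end{lemma}
\begin{proof}
Let $f$ be $\eps$-flat, and let $\nu$ have density $f/P_Bf$ with respect to $P_B$. For a sample $(x,y)$ put $z=y-Bx$. Then $\nabla_B\log P_Bf=\E_\nu zx^\top$. We have $\KL(\nu\,\|\,P_B)\le\min(\eps,\eps^2)$, because the log-density is at most $\eps$, and for $\eps\le1$ the density has variance at most $(e^\eps-1)^2/4\le\eps^2$.

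Let $V$ have Frobenius norm $1$ and singular values $v_j$. For $0<\lambda\le1/2$,
\[
\E_{P_B}e^{\lambda z^\top Vx}=\prod_j(1-\lambda^2v_j^2)^{-1/2}\le e^{\lambda^2}.
\]
The variational formula for KL divergence gives $\lambda\,\E_\nu z^\top Vx\le\min(\eps,\eps^2)+\lambda^2$. Taking $\lambda=\min(\eps,1)/2$ shows that $\|\nabla_B\log P_Bf\|_F\le3\eps$.

The score of the transcript is $\sum_i\nabla_B\log P_Bf_i^\tau$. Its terms are uncorrelated. To see this, differentiate the identity $\sum_\tau\prod_kP_{B_k}f_k^\tau=1$ once in $B_i$ and once in $B_j$, for $i\ne j$, and set all $B_k$ equal to $B$. The uniform gradient bound justifies differentiating term by term. So the trace is at most $n(3\eps)^2$.
\end{proof}

\subsection{Putting it Together}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $m=\lceil d/2\rceil$ and $p=\lfloor d/2\rfloor$. It suffices to prove each term separately.

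\emph{Condition number.} Take $\sigma=121/\sqrt\kappa$, so $\sigma\le1/100$ and $\log(1/\sigma)\ge c\log\kappa$. The random matrix in Proposition \ref{prop:reg} has $\|B\|\le10$ with probability at least $0.99$, by the standard bound on the norm of a Gaussian matrix. By Lemma \ref{lem:reduce}, the hypothesis of that proposition holds. If $\eps\le d/\log^2d$, then $\eps\le2m/\log^2m$ and we get $n\ge cd^3\log(\kappa)/\eps^2$. Otherwise we get $n\ge cd^2\log(\kappa)/\eps\ge cd^3\log(\kappa)/(\eps^2\log^2d)$.

\emph{Accuracy.} Take $\sigma=1$, $D=mp$ and $a=2000\alpha$. Draw $B$ from the prior of Fact \ref{fact:vt} with $h=a/\sqrt D$, so that $\|B\|_F\le a\le10$. Project the estimate of Lemma \ref{lem:reduce} onto $[-h,h]^D$. Then
\[
\E\|\widehat B-B\|_F^2\le(200\alpha)^2+0.02\,(2a)^2=0.09a^2 .
\]
If $9n\eps^2\le D^2/a^2$, then Fact \ref{fact:vt} and Lemma \ref{lem:fisher} bound the same quantity below by $a^2/(1+\pi^2)>0.09a^2$. So $n\ge cd^4/(\alpha\eps)^2$.

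\emph{Range.} Take $\Sigma=I$ and $\mu$ uniform in the ball of radius $R$. An accurate output determines $\mu$ to within distance $1$. With a transcript drawn from $\Pi(\cN(0,I))$ independently of $\mu$, this happens with probability at most $R^{-d}$. By \eqref{eq:fano} and Lemma \ref{lem:basic}, $0.98\,d\log R\le2n\min(\eps,\eps^2)+\log2$.
\end{proof}

Theorems \ref{thm:upper} and \ref{thm:lower} together prove Theorem \ref{thm:main}.

\begin{proof}[Proof of Corollary \ref{cor:bits}]
For the upper bound, use Theorem \ref{thm:upper} with $\eps=b$.

For the lower bound, extend the given protocol to all boards by halting whenever a user would exceed $b$ bits. Let each user, independently with probability $\eta=1/(100n)$, ignore their sample and write only uniformly random bits. The new protocol succeeds with probability at least $0.98$. Its factors $f_i^\tau$ take values in $[\eta2^{-b},1]$, so it is $\eps$-LDP for $\eps=b\log2+\log(100n)$. Apply Theorem \ref{thm:lower}. We may assume that $n$ is below the claimed bound, and then $\log n$ is among the hidden factors.
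\end{proof}

\section{Round Lower Bound}\label{sec:rounds}

\paragraph{High-level overview}
We build random Gaussians whose parameters come in levels. A query chosen without knowledge of one level is almost blind to all deeper levels. Each round then uncovers at most one level, and a bit stored below the last level stays hidden.

\subsection{Smoothness of Bounded Queries}

\begin{lemma}\label{lem:smooth}
Let $G$ be a $p\times m$ matrix of independent standard Gaussians. Let $x\sim\cN(0,I_m)$ and let $w\in\R^p$ be random, with $(x,w)$ independent of $G$. For $|f|\le1$, put
\[
\Delta(G)=\E_{x,w}\big[f(x,Gx+w)-f(x,Gx)\big].
\]
\begin{enumerate}
\item[(i)] If $m=4$, $p=1$ and $w=\langle b,x\rangle+\sigma z$ for an independent standard Gaussian $z$, then $\E\Delta^2\le C(\|b\|^2+\sigma^2)$.
\item[(ii)] If $m=6$, and $w$ is symmetric and independent of $x$, then $\E\Delta^2\le C(\E\|w\|^2)^2$.
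\end{enumerate}
\end{lemma}
\begin{proof}
Let $(x',w')$ be an independent copy of $(x,w)$. Given $x$ and $x'$, the pair $(Gx,Gx')$ has a Gaussian density $\varphi$ on $\R^{2p}$. Its covariance is $\Gamma\otimes I_p$, where $\Gamma$ is the Gram matrix of $x$ and $x'$. Let $D_h\varphi=\varphi(\cdot-h)-\varphi$, and put $h=(w,0)$ and $h'=(0,w')$. Writing $\Delta^2$ as a product of two independent averages and changing variables,
\begin{equation}\label{eq:square}
\E\Delta^2=\E_{x,w,x',w'}\iint f(x,y)f(x',y')\,(D_hD_{h'}\varphi)(y,y')\,dy\,dy' .
\end{equation}

Let $\|\cdot\|_*$ be the Mahalanobis norm of $\varphi$. For $k\le4$,
\[
\|D_{h_1}\cdots D_{h_k}\varphi\|_{L^1}\le\|\partial_{h_1}\cdots\partial_{h_k}\varphi\|_{L^1}\le C\prod_j\|h_j\|_* .
\]
The first inequality holds because a difference is an average of translated derivatives. For the second, whiten $\varphi$ and integrate out the directions orthogonal to the $h_j$, which leaves at most four dimensions.

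Let $\delta$ be the distance from $x$ to the line spanned by $x'$, and define $\delta'$ symmetrically. Since $(\Gamma^{-1})_{11}=\delta^{-2}$, we have $\|h\|_*=\|w\|/\delta$, and likewise $\|h'\|_*=\|w'\|/\delta'$. Also $\delta^2\sim\chi^2_{m-1}$, independently of $\|x\|^2-\delta^2\sim\chi_1^2$.

In case (i), $\E\delta^{-2}=1$ and $\E[\|x\|^2\delta^{-2}]=2$. So \eqref{eq:square} is at most
\[
C\,\E\frac{|w||w'|}{\delta\delta'}\le C\,\E\frac{w^2}{\delta^2}\le C(\|b\|^2+\sigma^2).
\]
In case (ii), symmetry lets us replace $D_h$ in \eqref{eq:square} by $\frac12(D_h+D_{-h})=-\frac12D_hD_{-h}$, and likewise for $h'$. So \eqref{eq:square} is at most $C(\E\|w\|^2)^2\,\E[(\delta\delta')^{-2}]$, and $\E[(\delta\delta')^{-2}]\le\E\delta^{-4}=1/3$.
\end{proof}

\subsection{Towers of Gaussians}

\begin{definition}\label{def:tower}
A \emph{$\zeta$-tower of height $r$} consists of independent random variables $G=(G_1,\dots,G_r)$, an independent uniform bit $\xi$, a distribution $P$ determined by $(G,\xi)$, and distributions $P_j$ determined by $G_1,\dots,G_j$, with the following properties.
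\begin{enumerate}
\item For every $j$, every value of $G_{<j}$ and every $f$ with $|f|\le1$, we have $\E[(Pf-P_jf)^2\mid G_{<j}]\le\zeta^2$.
\item Given $G$, the two values of $P$ are at total variation distance more than $1/4$.
\item With probability at least $0.99$, $P\in\cG(d,0,\kappa)$.
\end{enumerate}
\end{definition}

By properties 2 and 3, the output of a learner with accuracy $1/8$, together with $G$, determines $\xi$ with probability at least $0.98$.

\begin{lemma}\label{lem:tower}
Let $\kappa\ge4$ and $r\ge1$. If $d\ge5$, there is a tower of height $r$ with $\zeta=C\kappa^{-1/(2r)}$. If $d\ge6r+1$, there is one with $\zeta=Cr^3\kappa^{-1/r}$.
\end{lemma}
\begin{proof}
Multiplying samples by a constant, or appending independent standard Gaussian coordinates, preserves properties 1 and 2. So we may work in the smallest allowed dimension. For property 3, it is enough that with probability $0.99$ the eigenvalues of the covariance lie in a fixed interval whose endpoints have ratio at most $\kappa$.

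In both constructions, an invertible linear map determined by $G$ takes $P$ to $\cN(0,\Sigma_\xi)$, where $\Sigma_\xi=\mathrm{diag}(1,\dots,1,(1+\xi)^2)$. Property 2 follows, since $\TV(\cN(0,1),\cN(0,4))>1/4$. Each construction has a parameter $s$, and we may assume $s\le1/2$. Otherwise the claimed $\zeta$ is at least $2$ for large $C$, and the choice $P=\cN(0,\Sigma_\xi)$ works with arbitrary $P_j$.

\emph{First tower.} Let $s=121\kappa^{-1/(2r)}$, and let $G_1,\dots,G_r\sim\cN(0,I_4)$. Put $b_j=\sum_{i\le j}s^{i-1}G_i$. With $x\sim\cN(0,I_4)$ and $z\sim\cN(0,1)$, let
\[
P=\mathrm{Law}\big(x,\ \langle b_r,x\rangle+s^r(1+\xi)z\big),\qquad P_j=\mathrm{Law}\big(x,\ \langle b_j,x\rangle\big).
\]
We have $\|b_r\|\le10$ with probability at least $0.99$. By Lemma \ref{lem:reduce}, the eigenvalues then lie in $[s^{2r}/121,121]$, which gives property 3.

For property 1, fix $G_{<j}$. Subtract $\langle b_{j-1},x\rangle$ from the last coordinate and divide it by $s^{j-1}$. It becomes $\langle G_j,x\rangle$ under $P_j$, and $\langle G_j,x\rangle+w$ under $P$, where
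\[
w=\Big\langle\sum_{i>j}s^{i-j}G_i,\,x\Big\rangle+s^{r-j+1}(1+\xi)z .
\]
Apply Lemma \ref{lem:smooth}(i) for fixed $(G_{>j},\xi)$ and average. This gives the bound $Cs^2$.

\emph{Second tower.} Let $s=10^4r\kappa^{-1/(2r)}$. Let $G_j$ be a standard Gaussian matrix with $6(r-j)+1$ rows and $6$ columns. With independent $x_j\sim\cN(0,I_6)$ and $z\sim\cN(0,1)$, define
\[
X^{(r+1)}=(1+\xi)z,\qquad X^{(j)}=\big(x_j,\ G_jx_j+sX^{(j+1)}\big).
\]
Let $P$ be the law of $X^{(1)}\in\R^{6r+1}$ given $(G,\xi)$. Let $P_j$ be its law when $X^{(j+1)}$ is replaced by $0$.

For property 1, fix $G_{<j}$. Averaging $f(X^{(1)})$ over $x_1,\dots,x_{j-1}$ gives a function of $X^{(j)}$ that is bounded by $1$. Apply Lemma \ref{lem:smooth}(ii) with $w=sX^{(j+1)}$. We get the bound $Cs^4\,\E m_{j+1}^2$, where $m_j=\E[\|X^{(j)}\|^2\mid G,\xi]$. Since $m_j=6+\|G_j\|_F^2+s^2m_{j+1}$ and $m_{r+1}\le4$, the triangle inequality in $L^2$ gives $\E m_j^2\le Cr^2$ for all $j$. So we may take $\zeta=Crs^2=Cr^3\kappa^{-1/r}$.

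For property 3, note that $\E\sum_j\|G_j\|_F^2\le36r^2$. So with probability at least $0.99$, every $\|G_j\|\le60r$. The covariance of $X^{(j)}$ is $L_jL_j^\top$, where $L_{r+1}=1+\xi$ and
\[
L_j=\begin{pmatrix}I&0\\G_j&sL_{j+1}\end{pmatrix}=\begin{pmatrix}I&0\\G_j&I\end{pmatrix}\begin{pmatrix}I&0\\0&sL_{j+1}\end{pmatrix}.
\]
The first form gives $\|L_j\|\le61r+s\|L_{j+1}\|$, so $\|L_1\|\le124r$. The second gives $\|L_j^{-1}\|\le61r\max(1,\|L_{j+1}^{-1}\|/s)$, so $\|L_1^{-1}\|\le(61r/s)^r$. The ratio of the resulting eigenvalue bounds is $(124r)^2(61r/s)^{2r}\le(10^4r/s)^{2r}=\kappa$.
\end{proof}

\subsection{Putting it Together}

Parts (b) and (c) of Theorem \ref{thm:rounds} follow from Lemma \ref{lem:tower} and the next lemma.

\begin{lemma}[Round elimination]\label{lem:elim}
Let $\eps\le1$, and suppose there is a $\zeta$-tower of height $r$. Then every $r$-round $\eps$-LDP protocol that learns $\cG(d,0,\kappa)$ to accuracy $1/8$ has $n\ge c/(r\eps^2\zeta^2)$.
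\end{lemma}
\begin{proof}
Let $\mathbb P$ be the law of $(G,\xi,\tau)$ with $\tau\sim\Pi(P)$. Define $\mathbb Q$ by drawing $(G,\xi)$ and then generating the rounds in order. Round $j$ is drawn from its conditional law under $\Pi(P_j)$, given the earlier rounds. Under $\mathbb Q$, the first $j-1$ rounds depend only on $G_{<j}$ and fresh randomness. In particular, $\xi$ is independent of $(G,\tau)$. Under $\mathbb P$, the pair $(G,\tau)$ determines $\xi$ with probability at least $0.98$. By Pinsker's inequality, $\KL(\mathbb Q\,\|\,\mathbb P)\ge c$.

We bound this divergence from above by the chain rule. Fix $j$, the values $G_{<j}$, and the transcript $t$ of the first $j-1$ rounds. Under $\mathbb Q$, this conditioning does not change the law of $(G_{\ge j},\xi)$. By Fact \ref{fact:product}, the messages of round $j$ are conditionally independent across users, for any input distribution.

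Consider a speaker $i$, and rescale $f=f_i^t$ to take values in $[1,e]$. Let $g_u(x)$ be the probability that this user, holding $x$, sends the possible message $u$ given $t$. As a ratio of two $\eps$-flat functions, $g_u$ is $2\eps$-flat. So we can write $g_u=a_u(1+\lambda h_u)$, where $a_u=\inf g_u$, $\lambda=e^{2\eps}-1\le7\eps$ and $0\le h_u\le1$. Note that $\sum_ua_u\le1$. On inputs from $P$, the message has law
\[
\pi^P(u)=a_u\Big(1+\lambda\frac{P(fh_u)}{Pf}\Big)\ge a_u ,
\]
and similarly for $P_j$. Since $Pf\ge1$ and $P_j(fh_u)\le P_jf$,
\[
\Big|\frac{P(fh_u)}{Pf}-\frac{P_j(fh_u)}{P_jf}\Big|\le|(P-P_j)(fh_u)|+|(P-P_j)f| .
\]
The functions $f$ and $fh_u$ are fixed by $t$ and bounded by $e$. By property 1, the right side has mean square at most $(2e\zeta)^2$. Bounding KL divergence by $\chi^2$ divergence,
\[
\E\,\KL(\pi^{P_j}\,\|\,\pi^P)\le\lambda^2\sum_ua_u(2e\zeta)^2\le C\eps^2\zeta^2 .
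\]
Summing over users and rounds gives $\KL(\mathbb Q\,\|\,\mathbb P)\le Crn\eps^2\zeta^2$.
\end{proof}

\subsection{Application: Pan-Privacy}

A streaming algorithm computes its state $S_t$, in a countable set, from $S_{t-1}$, the sample $X_t$ and fresh coins. Its output is computed from $S_n$. We use only one consequence of $(\eps,\delta)$-pan-privacy: for each $t$, the state $S_t$ is an $(\eps,\delta)$-DP function of the stream.

\begin{proof}[Proof of Theorem \ref{thm:pan}]
Take the first tower of Lemma \ref{lem:tower}, with height $n$ and $\zeta=C\kappa^{-1/(2n)}$. Let $H_t$ be the joint law of $(G,\xi,\text{output})$ when $X_i\sim P_i$ for $i\le t$ and $X_i\sim P$ for $i>t$. Under $H_0$, the bit $\xi$ can be recovered from $G$ and the output with probability at least $0.98$. Under $H_n$, it is independent of them. So $\sum_t\TV(H_{t-1},H_t)\ge0.48$.

Fix $t$ and $G_{<t}$. Let $k(x,u)$ be the probability that $S_t=u$, when $X_t=x$ and $X_i\sim P_i$ for all $i<t$. This kernel is determined by $G_{<t}$, and it is $(\eps,\delta)$-DP in $x$. Put $\nu(u)=k(0,u)$ and $k'(x,u)=\min(k(x,u),e^\eps\nu(u))$. Privacy gives $\sum_u(k-k')(x,u)\le\delta$ for all $x$. The two hybrids treat later samples identically, so property 1 gives
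\[
\TV(H_{t-1},H_t)\le\delta+\frac12\,\E\sum_u\big|(P-P_t)k'(\cdot,u)\big|\le\delta+\frac{e^\eps\zeta}{2}.
\]
Since $n\delta\le0.1$, we get $\zeta\ge c/n$. Hence $\kappa\le(Cn)^{2n}$, which is the claim.
\end{proof}

\section{Conclusion}

We have found the sample and communication complexity of learning a Gaussian in the local model up to logarithmic factors, and the number of rounds required. Several questions remain open.
\begin{enumerate}
\item Our protocol, unlike the central algorithms of \cite{AKT23}, is not designed to tolerate outliers. Can the same sample complexity be achieved when a constant fraction of the users hold corrupted data?
\item For $d\le6r$ we only place the exponent of $\kappa$ between $1/r$ and $2/r$. For bounded $r$, our bounds also differ by a polynomial in $d/\alpha$. What is the exact joint trade-off?
\item What is the optimal dependence on $d$ under pan-privacy, and what happens in the shuffle model?
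\end{enumerate}

\end{document}
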